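# Learning KdV integrability without fake Lax pairs: an exact penalty and a universal detection bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sparse identification of Lax operators (SILO) tests an equation for integrability by minimizing the residual of Lax's equation over a library. Fake Lax pairs pass this test, and asymptotically integrable equations nearly pass it. We address both difficulties for all polynomial Hamiltonian perturbations $H_0+\varepsilon H_1$ of the Korteweg–de Vries (KdV) equation. First, we give an explicit penalty that removes exactly the fake scalar Lax pairs, of any order. Second, we prove that a perturbation which is integrable to eighth order in $\varepsilon$ is a flow of the KdV hierarchy or a Gardner equation. For every other perturbation, and every bounded scalar library, the penalized loss is at least $c\varepsilon^{16}$. For the Kawahara equation we show that the sharp rate is $\varepsilon^4$.

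## 1. Introduction

A Lax pair brings a nonlinear wave equation within reach of inverse scattering, but finding one has traditionally required ingenuity. Recent work treats the search as an optimization problem, using neural networks [4] or the sparse regression framework SILO [2]. The value of such a search depends on what a small loss proves.

The review of Adriazola, Kevrekidis, Koukouloyannis and Zhu [1] describes two findings about the family

$$u_t=K:=\partial\frac{\delta H}{\delta u},\qquad H=H_0+\varepsilon H_1,\qquad H_0=\int\Big(u^3+\tfrac12u_x^2\Big)dx,\qquad H_1=\int h_1\,dx. \tag{1}$$

The first is numerical: for $h_1=\frac12u_{xx}^2$, the loss has a pronounced minimum at the KdV point $\varepsilon=0$. The second, Theorem 2 of [1], is a first-order Lax pair for KdV. That pair is fake, and the authors ask for penalizations that avoid such pairs.

The second finding limits what can be inferred from the first. The operators $L=\partial+u$ and $P=\delta H/\delta u$ satisfy $\partial_tL=[L,P]$ for *every* $H$. A sufficiently large library therefore gives zero loss at every $\varepsilon$.

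Fake pairs go back to Calogero and Nucci [5], and tests for a given pair were developed in [6, 7]. They continue to arise in machine searches [3, 8]. The work of [3] uses nondegeneracy penalties designed for individual examples.

There is also a second difficulty. Kodama [9] showed that a non-integrable perturbation of KdV can be integrable to first order. Obstacles at the next few orders have been computed in [10–12]. We know of no earlier bound on the order at which an obstacle must appear in a family (1), and hence of no guarantee that enlarging the library cannot make the loss arbitrarily flat in $\varepsilon$.

Here we supply both the penalty and the bound. Section 2 introduces the penalty and states the results. Section 3 converts a small loss into an approximate conservation law. Section 4 derives from it an identity of degree eight in $\varepsilon$, whatever the order of $h_1$. Section 5 uses this identity to classify the perturbations. Section 6 treats the example of [1], and section 7 concludes.

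## 2. Penalizing fake Lax pairs in SILO

### 2.1. Symbols and spectral invariants

Densities are differential polynomials in $u$, or power series about $u=0$, with no explicit dependence on $x$ or $t$. The *degree* of a monomial is its number of factors, and $\partial^ju$ has *weight* $j+2$. Functionals are densities modulo total derivatives and constants. For a flow $X$, we write $X'$ for its Fréchet derivative.

We use the symbolic method [13, 14]. For a constant background $\bar u$, the symbol $f^{(j)}(k_1,\dots,k_j)$ is the coefficient of $z_1\cdots z_je^{(k_1+\dots+k_j)x}$ in $f[\bar u+\sum z_ie^{k_ix}]$. Setting one argument to zero amounts to differentiating in $\bar u$. Unless stated otherwise, $\bar u=0$.

Functionals of degree $j$ correspond bijectively to symmetric polynomials on the hyperplane $\sum k_i=0$. Differentiation along $u_t=\Omega(\partial)u$ multiplies the symbol by $\sum\Omega(k_i)$, which is nonzero if $j\ge3$ and $\deg\Omega\ge2$. Inspecting the lowest degree gives the following fact.

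**(U)** If $K[0]=0$ and the linear part of $K$ has order at least two, a conserved functional with no terms of degree $\le2$ is zero.

Our operator hypothesis is

$$L=\sum_{j=0}^{\nu}a_j[u]\,\partial^j,\qquad a_\nu[0]=1,\qquad P=\sum_jb_j[u]\,\partial^j, \tag{2}$$

where $\nu\geq1$ and the coefficients are complex differential polynomials. A *library* consists of a compact, finite-dimensional set of such $L$ and a finite-dimensional space of such $P$. The residual is $\mathcal R=\partial_tL-[L,P]$, with $\partial_t$ computed from the equation.

Write $L^\chi$ for $L$ with $\partial$ replaced by $\partial+\chi$. The Riccati equation $L^\chi1=\xi^\nu$ has a unique formal solution

$$\chi=a_\nu^{-1/\nu}\xi+\chi_0+\chi_1\xi^{-1}+\cdots.$$

The series $\int\chi\,dx$ is the high-energy expansion of a Floquet exponent of $L$. Define $\mathcal M$ by $L^\chi-\xi^\nu=\mathcal M\partial$. Its leading term is $\nu a_\nu^{1/\nu}\xi^{\nu-1}$, so it is invertible on Laurent series in $\xi^{-1}$.

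**Lemma 1.** *With $\sigma=-P^\chi1$, we have $\partial_t\chi-\partial\sigma=-\mathcal M^{-1}\mathcal R^\chi1$.*

*Proof.* Adjoin $\psi$ with $\psi_x=\chi\psi$ and $\psi_t=\vartheta\psi$, where $\partial\vartheta=\partial_t\chi$. Differentiating $L\psi=\xi^\nu\psi$ in time gives $\mathcal R\psi+(L-\xi^\nu)\big((\vartheta-\sigma)\psi\big)=0$. Now divide by $\psi$. ∎

When $\mathcal R=0$, the coefficients of $\int\chi\,dx$ are therefore conserved. We call the pair *true* if they span an infinite-dimensional space, and *fake* otherwise.

### 2.2. The penalty

Let $\ell_0(p)$ be the symbol of $L$ at $u=0$. Define the polynomial $\ell_1(q,p)$ by requiring that, for $u=e^{(q-p)x}$, the part of $L$ linear in $u$ maps $e^{px}$ to $\ell_1(q,p)e^{qx}$. Set

$$\Lambda(q,p)=\ell_1(q,p)\,\ell_1(p,q),\qquad C(q,p)=\frac{\ell_0(q)-\ell_0(p)}{q-p}.$$

Divide $\Lambda$ by $C$ as polynomials in $q$. Let $\Pi(L)$ be the sum of the squared moduli of the coefficients of the remainder. Since $C$ is monic, $\Pi$ is a polynomial in the real parameters of $L$. It measures first-order scattering between distinct waves of equal energy.

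**Theorem 1 (Exact characterization of fake pairs).** *The quadratic parts of the coefficients of $\int\chi\,dx$ have unbounded order if and only if $\Pi(L)>0$. Consequently, for any polynomial equation as in (U), a Lax pair (2) is true if and only if $\Pi(L)>0$.*

*Proof.* Take $u=z_1e^{kx}+z_2e^{-kx}$ with $z_1^2=z_2^2=0$, and let $p=\chi|_{u=0}$. The mean of $\chi$ is $p+z_1z_2\chi^{(2)}(k,-k)$. Solve $L\psi=\ell_0(p)\psi$ at orders $z_1$ and $z_2$, and substitute into order $z_1z_2$. This gives

$$\ell_0'(p)\,\chi^{(2)}(k,-k)=\frac{\Lambda(p+k,p)}{kC(p+k,p)}-\frac{\Lambda(p-k,p)}{kC(p-k,p)}+\text{a polynomial in }p,k. \tag{3}$$

If $C$ divides $\Lambda$, the right side has bounded degree in $k$.

Conversely, suppose that the left side is a polynomial in $k$ over the field $\mathbb C((\xi^{-1}))$. The polynomials $C(p\pm k,p)$ are coprime. Indeed, their top forms vanish at $k/p=\pm(\zeta-1)$, where $\zeta^\nu=1$ and $\zeta\ne1$, and these two sets have real parts of opposite signs. Clearing denominators in (3) then shows that $C$ divides $\Lambda$.

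The last assertion follows from (U), since linear functionals form a one-dimensional space. ∎

Every first-order operator has $C=1$ and hence $\Pi=0$, while $\Pi(\partial^2-u)=1$. Fix $0<\pi_0<1$ and define the optimal penalized loss

$$\mathcal J(\varepsilon)=\inf_{(L,P)\in\text{library}}\Big\{\|\mathcal R\|^2+\max\big(0,\pi_0-\Pi(L)\big)^2\Big\}. \tag{4}$$

Here $\|\cdot\|$ is any norm on the finite-dimensional space spanned by the residuals.

One may use the empirical norm $\sum_i\|\mathcal R[u_i]\psi_i\|_{L^2}^2$. Draw the pairs $(u_i,\psi_i)$ independently from a density on trigonometric polynomials of sufficiently high degree. Each sample almost surely reduces the dimension of a nonzero null space, so finitely many samples give a norm. Unlike [1], we do not set $\psi_i=u_i$.

### 2.3. Detection of integrability

Let $\{F,G\}=\int\frac{\delta F}{\delta u}\,\partial\frac{\delta G}{\delta u}\,dx$. Linear terms are Casimirs, and we discard them. The *dispersion* $\Omega_F(k)=kF^{(2)}(k,-k)$ of a functional is an odd polynomial.

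For each odd $s$, KdV has an integral $J_s$ of weight $s+3$ with dispersion $k^s$. These integrals commute [19]. By (U), they span the polynomial integrals of KdV.

We call (1) *integrable to order $m$* if there is a polynomial functional $I=I_0+\dots+\varepsilon^mI_m$ with

$$\{I,H\}=O(\varepsilon^{m+1}),\qquad\deg\Omega_{I_0}\ge5.$$

In other words, one integral beyond mass, momentum and energy survives.

**Theorem 2 (Eighth-order integrability is exact).** *Let $h_1$ be any real differential polynomial. The family (1) is integrable to order eight if and only if one of the following holds:*

*(a) $H_1$ is an integral of KdV;*

*(b) $H_1=\int\big(\alpha u_x^2+f(u)\big)dx$, with $\alpha$ constant and $\deg f\le4$.*

**Theorem 3 (Library-independent detection).** *In cases (a) and (b), some library has $\mathcal J(\varepsilon)=0$ for all small $\varepsilon$. For every other $h_1$ and every library, there is $c>0$ such that*

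$$\mathcal J(\varepsilon)\ge c\,\varepsilon^{16}\qquad\text{for all small }\varepsilon.$$

*For $h_1=\frac12u_{xx}^2$, every library has $\mathcal J(\varepsilon)\ge c\,\varepsilon^4$, and some library has $\mathcal J(\varepsilon)=O(\varepsilon^4)$.*

## 3. From small losses to approximate conservation laws

Fix an integer $\varpi\ge1$ larger than every weight in $H_1$. Bracketing with $H_0$ raises weight by 3. Bracketing with $H_1$ raises it by amounts between 1 and $\varpi$.

**Proposition 1.** *If $\liminf_{\varepsilon\to0}\varepsilon^{-2m}\mathcal J(\varepsilon)=0$ for some library, then (1) is integrable to order $m$.*

*Proof.* Choose $\varepsilon_i\to0$ and pairs $(L_i,P_i)$ with loss $o(\varepsilon_i^{2m})$. Along a subsequence, $L_i\to L_*$ with $\Pi(L_*)\ge\pi_0$. By Theorem 1, some $\int\chi_s(L_*)\,dx$ has dispersion of degree at least five.

Let $w_0$ bound the weight of the quadratic part of $\int\chi_s\,dx$ over the library, and fix $w_1>w_0+m(\varpi+2)+3$. Consider the finite-dimensional space of functionals of weight $\le w_1$ whose quadratic part has weight $\le w_0$. On it, let $A_\varepsilon I$ be the part of $\{I,H\}$ of weight $\le w_1$.

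Let $I^{[i]}$ be the truncation of $\int\chi_s(L_i)\,dx$ to this space, and let $I^*$ be the limit of these truncations. In Lemma 1, each Taylor coefficient of the right side is linear in $\mathcal R$ and polynomial in the parameters of $L$. Hence $A_{\varepsilon_i}I^{[i]}=o(\varepsilon_i^m)$.

Write $A_\varepsilon=U_1\Sigma U_2$ in Smith normal form over convergent power series. Here $U_1(0)$ and $U_2(0)$ are invertible, and the diagonal entries of $\Sigma$ are zero or powers of $\varepsilon$. The components of $U_2(0)I^*$ belonging to powers $\le m$ must vanish. Thus

$$\sum_j\varepsilon^jI_j:=U_2(\varepsilon)^{-1}U_2(0)I^*$$

has $I_0=I^*$. With $I_{-1}=0$, it satisfies

$$\{I_j,H_0\}+\{I_{j-1},H_1\}=0,\qquad0\le j\le m, \tag{5}$$

in all weights $\le w_1$.

It remains to remove the truncation. We claim that $I_j$ has no component of weight in the interval $(w_0+j\varpi,\;w_1-3-2j]$. By induction and (5), such a component commutes with $H_0$. It has no quadratic part, so it vanishes by (U).

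Delete the components above these gaps. In (5), the retained terms have weight $\le w_0+j\varpi+3$, while the deleted terms have weight $>w_1-2j$. The retained components therefore satisfy (5) exactly. Finally, take the real or the imaginary part. ∎

We can now treat the integrable cases. In case (a), the standard operator $L=\partial^2-u$ gives zero loss. In case (b), equation (1) is the Gardner equation

$$u_t=-bu_{xxx}+(c_0+c_1u+c_2u^2)u_x,$$

where $(b,c_0,c_1,c_2)\to(1,0,6,0)$ as $\varepsilon\to0$. Put $\tilde u=c_1u/(6b)$ and $\theta^2=6bc_2/c_1^2$. The Gardner transformation [20] gives a Lax pair with

$$L=\partial^2-(\tilde u+\theta\tilde u_x+\theta^2\tilde u^2),$$

and $\Pi(L)\to1$. This proves the first assertion of Theorem 3. By Proposition 1, it also proves the "if" part of Theorem 2.

## 4. Consequences of asymptotic integrability

Throughout this section, (1) is integrable to order $m$, and we compute modulo $\varepsilon^{m+1}$. Write $\Delta^F=\sum_{i=1}^j\Omega_F(k_i)$ on the hyperplane $\sum k_i=0$. For $j\ge3$, $\Delta^H$ is not a zero divisor, so (U) still holds.

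### 4.1. Persistence of the whole hierarchy

We adapt the implicit function argument of Sanders and Wang [13].

**Lemma 2.** *Let $j\ge5$, and suppose that $\Omega_I|_{\varepsilon=0}$ has degree at least five. If $\Delta^H$ divides $\Delta^IY$, then it divides $Y$.*

*Proof.* The projective cubic $\sum k_i=\sum k_i^3=0$ is singular only at points where all $k_i^2$ coincide. It has dimension at least two and finitely many singular points, so it is irreducible. It contains $(9,-8,-7,5,1,0,\dots,0)$. At this point $\sum k_i^s>0$ for odd $s\ge5$, because $8^5+7^5<9^5$. Thus $\Delta^H$ and $\Delta^I$ are coprime at $\varepsilon=0$.

It follows that $\Delta^H$ divides $Y$ modulo $\varepsilon$. Subtract the corresponding multiple of $\Delta^H$, divide by $\varepsilon$, and induct on $m$. ∎

**Lemma 3.** *For every odd $s$, there is an integral $J$ of $H$ with dispersion exactly $k^s$. The coefficient of $\varepsilon^i$ in $J$ has weight at most $s+3+i\varpi$.*

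*Proof.* We construct $J$ degree by degree. Suppose that $\{H,J\}$ vanishes in degrees below $j$. Its part of degree $j$ can be cancelled if its symbol is divisible by $\Delta^H$.

For $j=3$, $\Delta^H$ is a unit times $k_1k_2k_3$. Hence $J^{(3)}=(\Delta^J/\Delta^H)H^{(3)}$, and the ratio is an even polynomial.

For $j=4$, $\Delta^H$ is a unit times $(k_1+k_2)(k_1+k_3)(k_2+k_3)$. It suffices to check that the symbol vanishes at $(k,-k,l,-l)$. The term $\Delta^JH^{(4)}$ does so. In the bracket of the cubic parts, the splitting into $\{k,-k\}$ and $\{l,-l\}$ carries a zero factor from $\partial$. The remaining splittings cancel in pairs, because $\Delta^J/\Delta^H$ is even.

For $j\ge5$, use the Jacobi identity $\{H,\{I,J\}\}=\{I,\{H,J\}\}$. It shows first that $\{I,J\}$ vanishes below degree $j$. It then gives $\Delta^H\{I,J\}^{(j)}=\Delta^I\{H,J\}^{(j)}$, and Lemma 2 applies.

Finally, give $\varepsilon$ weight $-\varpi$. Then $H$ has weight at most 6, and the leading part of $\Delta^H$ is $-\sum k_i^3$. Every term constructed above therefore has weight at most $s+3$. In particular, the construction terminates. ∎

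### 4.2. Canonical densities

The next lemma is a perturbative form of the canonical conservation laws of [15, 16].

**Lemma 4.** *There is a Laurent series $\rho$ in $\xi^{-1}$, with differential polynomial coefficients, such that*

$$\partial_t\rho=\partial\sigma,\qquad\sigma=(K')^\rho1. \tag{6}$$

*Moreover, $\rho|_{u=0}=\xi$ and $\rho|_{\varepsilon=0}=\xi+O(1)$.*

*Proof.* Give $\xi$ grade 1, $\varepsilon$ grade $-\varpi$, and differential polynomials grade 0. Let $X$ be the flow of the integral $J$ of Lemma 3. By the weight bound, the symbol of $X'$ is $\xi^s$ plus terms of lower grade. The equation $(X')^{\rho_s}1=\xi^s$ therefore has a solution $\rho_s=\xi+\text{(lower grade)}$, which equals $\xi$ at $u=0$.

Since $X$ and $K$ commute, the pair $(L,P)=(X',-K')$ has residual equal to the derivative of $K'$ along $X$. This residual has grade at most 3. The calculation of Lemma 1 shows that $\rho_s$ satisfies (6) with an error of grade at most $4-s$.

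Let $s'>s$, and let $b$ be the leading part of $\rho_{s'}-\rho_s$, of grade $e$. The difference of the two errors has leading part $3\xi^2\partial b$. This is nonzero, because $b\ne0$ vanishes at $u=0$. Hence $e\le2-s$. The series $\rho_s$ thus stabilize coefficientwise, and their limit satisfies (6). ∎

### 4.3. A two-wave identity

We now take symbols about an arbitrary constant background, denoted by $u$. Let $\omega(k,u)=kH^{(2)}(k,-k)$ be the dispersion relation, and let $c=\omega_k(0,u)$. Define

$$\beta(k)=\omega_u(k),\qquad D(k)=c-\omega_k(k),\qquad v=D(k)-D(l),$$

$$\Gamma(k,l)=\frac{\omega(k)+\omega(l)-\omega(k+l)}{kl(k+l)},\qquad V(k,l)=H^{(3)}(k,l,-k-l),\qquad W=H^{(4)}(k,-k,l,-l).$$

All of these are polynomials, **affine in $\varepsilon$**. At $\varepsilon=0$ we have $\beta=6k$, $D=3k^2$, $\Gamma=3$, $V=6$ and $W=0$. Put

$$\kappa=\frac\beta D,\qquad\nabla=\partial_u+\kappa(k)\partial_k+\kappa(l)\partial_l,$$

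$$T=klW+\frac{V(k,l)V(-k,-l)}{\Gamma(k,l)}-\frac{V(k,-l)V(-k,l)}{\Gamma(k,-l)},\qquad S=\frac{T-\kappa(k)\beta(l)}{v}.$$

The equation $dk/du=\kappa$ is familiar from modulation theory, where it transports a wavenumber across a simple wave [18].

**Proposition 2.** *Modulo $\varepsilon^{m+1}$,*

$$\nabla S=\kappa(l)\,\nabla\kappa(k). \tag{7}$$

*If $m\ge8$, then (7) holds identically in $\varepsilon$.*

*Proof.* Let $k(u)$ be the value of $\rho$ on the constant background, and let $r(l)=\rho^{(2)}(l,-l)$. The value of $\sigma$ on this background is $\omega(k(u),u)$. We expand (6) through third order.

At first order, $\omega(l)\rho^{(1)}(l)=l\sigma^{(1)}(l)$. Letting $l\to0$ gives $ck'=\beta(k)+\omega_k(k)k'$, that is, $k'=\kappa(k)$.

At second order,

$$\big(\omega(l_1)+\omega(l_2)\big)\rho^{(2)}+(l_1+l_2)V(l_1,l_2)\,\rho^{(1)}(l_1+l_2)=(l_1+l_2)\sigma^{(2)}.$$

Since $V(l,-l)=\beta(l)/l$, this gives

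$$\sigma^{(2)}(l,-l)=\omega_k(l)\,r+\kappa(k)\beta(l)/l. \tag{8}$$

At third order, on $l_1+l_2+l_3=0$,

$$\rho^{(3)}\sum_i\omega(l_i)=V(l_1,l_2)\sum_il_i\,r(l_i).$$

Divide by $l_3$ and let $l_3\to0$. Using $\rho^{(3)}(l,-l,0)=\partial_ur$ and $r(0)=k''$, we obtain

$$\big(\partial_u+\kappa(l)\partial_l\big)(lr)=\kappa(l)\,k''. \tag{9}$$

To find $r$, let $\theta=lx+\omega(l)t$ and $z_1^2=z_2^2=0$. Then $u+z_1e^\theta+z_2e^{-\theta}$ solves (1) exactly. By (6), the function $\phi=\exp\int(\rho\,dx+\sigma\,dt)$ solves $\phi_t=K'\phi$. Up to a constant factor, it has the form

$$\phi=e^{\bar\rho x+\bar\sigma t}\big(1+z_1A_+e^\theta+z_2A_-e^{-\theta}\big),$$

where $\bar\rho=k+z_1z_2r$ and $\bar\sigma=\omega(k)+z_1z_2\sigma^{(2)}(l,-l)$. The terms in $z_1$ and $z_2$ give

$$A_\pm=\pm\frac{V(k,\pm l)}{kl\,\Gamma(k,\pm l)}.$$

The term in $z_1z_2$ then gives $l\big(\sigma^{(2)}-\omega_k(k)r\big)=T$. Comparison with (8) shows that $lr=S$.

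Thus (9) is (7) evaluated at $k=k(u)$. At $\varepsilon=0$, the series $k(u)=\xi+O(1)$ is transcendental over $\mathbb R(u,l)$. The substitution is therefore injective, and (7) follows.

For the last assertion, use $D\nabla\kappa=\nabla\beta-\kappa\nabla D$ to rewrite $v^2$ times (7) as

$$\begin{aligned}v\nabla T-T\nabla v={}&\kappa(l)\big[v\nabla\beta(k)-\beta(k)\nabla D(k)\big]\\&+\kappa(k)\big[v\nabla\beta(l)+\beta(l)\nabla D(l)\big].\end{aligned} \tag{10}$$

Multiply by $\Gamma(k,l)^2\Gamma(k,-l)^2D(k)D(l)$. Both sides become polynomials of degree at most eight in $\varepsilon$. If they agree modulo $\varepsilon^9$, they are equal. ∎

## 5. Classifying the integrable perturbations

Assume now that (1) is integrable to order eight. Write $K=K_0+\varepsilon K_1$. Let $n$ be the larger of 3 and the order of $K_1$. It is odd, since the Hessian of $H_1$ is self-adjoint. Let $a[u]$ be the coefficient of $\partial^n$ in $K_1'$.

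### 5.1. The leading coefficient is constant

This time give $\varepsilon$ grade $3-n$, and put $\tau=\varepsilon\xi^{n-3}$.

The series $\rho$ has grade at most 1. Otherwise, take the lowest power of $\varepsilon$ at which this fails, and let $b$ be the leading term there. Equation (6) gives $\partial b=0$, which contradicts $\rho|_{u=0}=\xi$.

Write $\rho=\xi y+\text{(lower grade)}$. The part of $\sigma$ of grade 3 is constant by (6), so

$$y^3-\tau a\,y^n=1-\tau a[0].$$

The coefficient of $\tau^j$ in $y$ is a polynomial in $a$ of degree exactly $j$. Indeed, by Lagrange inversion its leading coefficient is

$$\frac1{nj+1}\binom{(nj+1)/3}{j}\ne0.$$

If $n\ge5$, the part of (6) of grade 1 says that $y$ is a conserved density of KdV. Hence so is $(a-a[0])^4$. By (U), its integral vanishes on every periodic function, so $a$ is constant.

If $n=3$, we may integrate by parts so that $h_1=h_1(u,u_x)$. Then $y$ depends only on $u$ and $u_x$, and it is conserved by (1). By (U), $\int y\,dx$ is a combination of mass, momentum and $H$. Modulo total derivatives, the nine powers $1,a,\dots,a^8$ therefore lie in the span of the five densities $1$, $u$, $u^2$, $u^3+\frac12u_x^2$ and $h_1$.

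Consequently, some polynomial in $a$ of degree at least two is a total derivative, necessarily of the form $\varphi(u)u_x$. Comparing degrees in $u_x$ shows that $a=a(u)$ and $\varphi=0$. Again $a$ is constant.

For $n=3$ we now have $H_1=\int(\alpha u_x^2+f(u))\,dx$. Here $\beta=c'k$, $D=3(1+2\varepsilon\alpha)k^2$ and $T=klc''$, and (10) reduces to $vkl\,c'''=0$. Since $c=6u+\varepsilon f''$, we obtain $\deg f\le4$. This is case (b).

### 5.2. Three-wave resonances

From now on $n\ge5$, and

$$\omega=6uk-k^3+\varepsilon\big(\alpha k^n+b(u)k^{n-2}+\cdots\big),\qquad\alpha\ne0.$$

Write $(k_1,k_2,k_3)=(k,l,-k-l)$. Then $\Gamma=3+\varepsilon\Gamma_1$, where the top form of $\Gamma_1$ in $k,l$ is $-\alpha Q$ and

$$Q=\frac{k_1^n+k_2^n+k_3^n}{k_1k_2k_3}=nk^{n-3}+\frac{n(n-3)}2k^{n-4}l+\cdots.$$

The polynomial $\Gamma$ is irreducible, symmetric in the $k_i$, and not even in $l$. It therefore divides none of $\Gamma(k,-l)$, $v$ and $D(k_i)$. Indeed, up to factors independent of $\varepsilon$, each of these is a different polynomial of the form $3+\varepsilon(\cdots)$.

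We claim that **$\Gamma$ divides $V$**. The argument is in the spirit of Zakharov and Schulman [17].

Suppose otherwise. Then $S$ has a simple pole along $\Gamma=0$, while the right side of (7) is regular there. Hence $\nabla\Gamma=0$ on $\Gamma=0$. Direct differentiation gives

$$\nabla\big(\omega(k)+\omega(l)-\omega(k+l)\big)=D(k_3)\sum_i\kappa(k_i),$$

so that

$$\kappa(k_1)+\kappa(k_2)+\kappa(k_3)=0\qquad\text{on }\Gamma=0. \tag{11}$$

Substitute $\varepsilon=-3/\Gamma_1$, and take the leading order as $k,l\to\infty$ at fixed $u$. With $\gamma=2n+b'(u)/\alpha$, we find

$$\sum_{i=1}^3\Big(\frac2{k_i}+\gamma\,\frac{k_i^{n-4}}{Q-nk_i^{n-3}}\Big)=0.$$

At $(1,-1-t,t)$, cancellation of the pole at $t=0$ forces $\gamma=-n(n-3)/2$. Evaluation at $(1,1,-2)$ then gives

$$\frac{n(n-3)}2\Big(\frac2{2^{n-1}-1-n}+\frac1{2n-8+2^{4-n}}\Big)=3.$$

For $n=7$, the left side is $39/14$. For $n=9$, it is $9/41+288/107<3$. For $n\ge11$, the second summand alone contributes more than 3, because $n^2-15n+48\ge4>6\cdot2^{4-n}$. Only $n=5$, with $b'=-15\alpha$, remains.

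To exclude this case, fix a generic $\varepsilon\ne0$. Write $\omega=Ak^5+Bk^3+ck$, and put

$$z=-\frac{3B}{5A},\qquad q=k^2+kl+l^2.$$

Then $B'=-15A$, $z'=9$, $\Gamma=5A(z-q)$ and $D(k)=5Ak^2(z-k^2)$.

On $q=z$ we have $k_i(k_i^2-z)=k_1k_2k_3$ and $\sum k_i^2=2z$. Equation (11) therefore gives $2zB'+3c'=0$. Thus

$$c'=10Az,\qquad\kappa(k)=\frac{3k^2-2z}{k(k^2-z)}.$$

The polynomial $\mu(k)=k^2(k^2-z)^2-\frac4{27}z^3$ satisfies $\nabla\mu=0$, and

$$\mu(k)-\mu(l)=(k^2-l^2)(q-z)(q-z-2kl).$$

The function $(\mu(k)-\mu(l))S$ is regular along $q=z$. Since $v=5Akl(k^2-l^2)$ there, its restriction is $2V(k,l)V(-k,-l)/(25A^2)$. By (7), this restriction is annihilated by $\nabla$.

The product $V(k,l)V(-k,-l)$ is even and symmetric in the $k_i$. It is therefore a polynomial in $u$, $q$ and $(k_1k_2k_3)^2$. On $q=z$ it is thus a polynomial in the independent variables $z$ and $\mu$, in which $\nabla=9\partial_z$. So it is a polynomial in $\mu$ alone.

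Now set $l=0$ and $k^2=z$. Then $\mu=-\frac4{27}z^3$, while $V=B'z+c'=-5Az$. This would make $z^2$ a polynomial in $z^3$. The contradiction proves the claim.

Since $V$ is affine in $\varepsilon$ and equals 6 at $\varepsilon=0$, we conclude that $V=2\Gamma$.

Let $N$ be the KdV integral with the same quadratic part as $H_1$, and put $F=H_1-N$. The family $H_0+\varepsilon N$ is integrable, so it too satisfies (7) and $V=2\Gamma$. Let a superscript $F$ denote the contribution of $F$. Subtraction gives $V^F=2\Gamma^F$, which at $l=0$ reads

$$k\,\omega^F_u=2\big(c^F-\omega^F_k\big).$$

Since $\omega^F=0$ at $u=0$, induction on powers of $u$ gives $\omega^F=0$. Hence $V^F=0$, and $\kappa(k)=2/k$ for both families.

Subtracting the two identities (7) now gives $\nabla(klW^F/v)=0$. The function $klW^F/v$ is odd in $l$. The term $(2/l)\partial_l$ of $\nabla$ would map its lowest power of $l$ to a nonzero term that nothing else cancels. So $W^F=0$.

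We have shown that $F$ has no terms of degree below four, and that its quartic symbol is divisible by $\sum k_i^3$. It remains to show that $F=0$.

### 5.3. Terms of degree four and higher

**Lemma 5.** *Let $E$ be a polynomial functional with no terms of degree below four, whose quartic symbol is divisible by $\sum k_i^3$. Suppose that $\{E,J_5\}=\{H_0,Y\}$ for some polynomial $Y$. Then $E=\{H_0,G\}$ for a polynomial $G$ with no terms of degree below four.*

*Proof.* We may assume that $E$ and $Y$ are homogeneous in weight. Subtract a KdV integral so that $Y$ has no quadratic part. If $j$ is the lowest degree in $E$, then $Y$ has no terms of degree below $j$, and $\sum k_i^3$ divides $E^{(j)}\sum k_i^5$. Hence $\sum k_i^3$ divides $E^{(j)}$, by hypothesis if $j=4$ and by Lemma 2 with $m=0$ otherwise.

We can therefore remove degree $j$ by subtracting some $\{H_0,G_j\}$. This preserves the hypotheses, since $\{H_0,J_5\}=0$. The process stops because the weight is fixed. ∎

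By Lemma 3, $J_5$ extends to an integral $I$ of $H$ modulo $\varepsilon^3$. The first-order equation and Lemma 5 give $F=\{H_0,G\}$. The Poisson automorphism $\exp(-\varepsilon\{\cdot,G\})$ takes $H$ and $I$, modulo $\varepsilon^3$, to

$$H_0+\varepsilon N-\varepsilon^2E,\qquad J_5+\varepsilon Y_1+\varepsilon^2Y_2,\qquad\text{where }E=\{N,G\}+\tfrac12\{F,G\}.$$

These two functionals commute. At first order, $Y_1$ is a KdV integral, so it commutes with $N$. At second order, $\{E,J_5\}=\{H_0,Y_2\}$. The quartic symbol of $E$ is a multiple of $\Delta^N$, and hence of $\sum k_i^3$. Lemma 5 applies again and gives

$$\tfrac12\{F,G\}=\{H_0,\tilde G\}-\{N,G\} \tag{12}$$

for some polynomial $\tilde G$.

We average (12) using the Birkhoff coordinates of Kappeler and Pöschel [19]. On periodic functions of mean zero, these are canonical coordinates, real analytic in each Sobolev space. Their differential at the origin is a weighted Fourier transform, and every $J_s$ depends only on the actions.

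The right side of (12) is thus a sum of derivatives along linear flows on tori, and it has mean zero on each finite-dimensional torus.

Suppose that $G\ne0$, and let $G_d$ be its part of lowest degree $d\ge4$. The lowest part of $\{F,G\}$ is

$$Z=\Big\{\Big\{\tfrac12\int u_x^2\,dx,\;G_d\Big\},\;G_d\Big\}.$$

Shrink the tori to the origin. We find that $Z$ has zero average over the phases of every real trigonometric polynomial of mean zero. Equivalently, its symbol vanishes at all paired arguments $(l_1,-l_1,\dots,l_{d-1},-l_{d-1})$.

Let the flow of $G_d$ have Fréchet derivative $\eta\,\partial^g+\cdots$. Here $g$ is odd, and $\eta\ne0$ has degree $d-2$.

If $g=1$, the flow is $u_t=\eta(u)u_x$. Differentiating $\frac12\int u_x^2\,dx$ twice along it gives

$$Z=\int\eta'(u)^2u_x^4\,dx,$$

whose phase averages are not all zero.

If $g\ge3$, the flow of the inner bracket has Fréchet derivative $\pm3\eta_x\partial^{g+2}+\cdots$. The flow of $Z$ then has Fréchet derivative

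$$\pm3\big((g+2)\eta_x^2-g\,\eta\eta_{xx}\big)\partial^{2g+1}+\cdots.$$

This leading term comes from the operator commutator. The terms obtained by differentiating coefficients along the flows have order at most $g+2<2g+1$.

The leading coefficient in $k$ of $kZ^{(2d-2)}(k,-k,\dots)$ is therefore the symbol of $\pm6(g+1)\int\eta_x^2\,dx$. It vanishes at paired arguments, so all phase averages of $\int\eta_x^2\,dx$ vanish. This forces $\eta_x=0$, a contradiction.

Hence $G=0$ and $H_1=N$, which is case (a). This proves Theorem 2. Proposition 1, with $m=8$, now gives the bound $c\,\varepsilon^{16}$ in Theorem 3. ∎

## 6. The sharp rate for the Kawahara equation

For $h_1=\frac12u_{xx}^2$, equation (1) is

$$u_t=6uu_x-u_{xxx}+\varepsilon u_{5x}.$$

Put $e=5\varepsilon/3$, $X=k^2$ and $Y=l^2$. Then

$$\kappa(k)=\frac2{k(1-eX)},\qquad v=3(X-Y)\big(1-e(X+Y)\big),\qquad T=\frac{24e\,kl}{\big(1-e(X+Y)\big)^2-e^2XY}.$$

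Expanding in $e$ gives

$$S=\frac{kl}{X-Y}\Big[-\frac4X-\frac{4eY}X+e^2\Big(12X+12Y-\frac{4Y^2}X\Big)\Big]+O(e^3),$$

$$\kappa(l)\nabla\kappa(k)=-\frac{8kl}{X^2Y}\big[1+eY+e^2(Y^2-3X^2)\big]+O(e^3).$$

On these functions, $\nabla=\frac4{1-eX}\partial_X+\frac4{1-eY}\partial_Y$, and so

$$\nabla S-\kappa(l)\nabla\kappa(k)=\frac{192\,e^2\,kl}{k^2-l^2}+O(e^3).$$

Thus (7) fails at second order, in agreement with the obstacle theory of [10, 11]. Propositions 1 and 2 give $\mathcal J\ge c\,\varepsilon^4$ for every library.

For the upper bound we use Kodama's transformation [9]. Let $\varphi_x=u$ and $\varphi_t=\delta H/\delta u$, and set

$$\hat u=u+\varepsilon\Big(\tfrac56u_{xx}-\tfrac{10}3u^2-\tfrac{10}3u_x\varphi\Big).$$

Modulo $\varepsilon^2$, $\hat u$ evolves by the flow of $H_0+\varepsilon J_5$. To check this, note that at $\varepsilon=0$ the operator $\partial_t-K_0'$ acts by

$$u_{xx}\mapsto12u_xu_{xx},\qquad u^2\mapsto6u_xu_{xx}-6u^2u_x,\qquad u_x\varphi\mapsto3\big(uu_{xxx}+u_xu_{xx}-u^2u_x\big).$$

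The stated combination gives $-10uu_{xxx}-20u_xu_{xx}+30u^2u_x$, the nonlinear part of the flow of $J_5$.

Let $(\hat L,\hat P)$ be the standard pair for this flow, with $\hat L=\partial^2-\hat u$. With $\mathcal G=1+\frac{10}3\varepsilon\varphi\,\partial$, define

$$L=\mathcal G\hat L\mathcal G^{-1},\qquad P=\mathcal G\hat P\mathcal G^{-1}-\mathcal G_t\mathcal G^{-1},$$

both truncated after first order in $\varepsilon$. For any operator $O[u]$, the part of $[\varphi\partial,O]$ containing undifferentiated $\varphi$ is $\varphi O_x$. This cancels the corresponding part coming from $\hat u$. Both operators are therefore local, and

$$L=\Big(1-\tfrac{20}3\varepsilon u\Big)\partial^2-\tfrac{10}3\varepsilon u_x\partial-u+\varepsilon\Big(\tfrac{10}3u^2-\tfrac56u_{xx}\Big).$$

The residual is $O(\varepsilon^2)$, and $\Pi(L)\to1$. Hence $\mathcal J=O(\varepsilon^4)$, which completes the proof of Theorem 3. ∎

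## 7. Conclusions and outlook

For scalar libraries, Theorem 1 supplies the penalization requested in [1]. With it, the detection observed there for one perturbation and one library becomes a theorem for all polynomial Hamiltonian perturbations and all libraries of the form (2). The constant in the lower bound depends on the perturbation and the library, but the exponent 16 does not.

We do not claim that the order eight is optimal. It cannot be lowered to two, as $H_1=J_5+\int u^3dx$ shows. Write $\tilde F[u]=(1+\varepsilon)^{-2}F[(1+\varepsilon)u]$. Then

$$H=\tilde H_0+\varepsilon\tilde J_5-\varepsilon^2E+O(\varepsilon^3),$$

with $E$ of weight eight. Such functionals are spanned by $J_5$, $\int u^4dx$ and $\int u_{xx}^2dx$, each of which is integrable to first order as a perturbation. By Lemma 3, $\{E,J_5\}=\{H_0,Y\}$ for some $Y$. Hence $\tilde J_5+\varepsilon^2Y$ is conserved to second order, although $H_1$ is of neither type (a) nor type (b).

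The optimal order thus lies between three and eight. It also remains to treat matrix libraries and non-Hamiltonian perturbations. Finally, our results concern the global minimum of (4), and they leave open whether a given optimizer reaches it.
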